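\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{clai}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\mumin}{\widehat\mu_{\min}}
\newcommand{\mumax}{\widehat\mu_{\max}}
\newcommand{\amin}{\widehat\mu_{\min}^{\mathrm{asy}}}
\newcommand{\amax}{\widehat\mu_{\max}^{\mathrm{asy}}}
\newcommand{\adeg}{\widehat{\deg}}
\newcommand{\avol}{\widehat{\operatorname{vol}}}
\newcommand{\ov}{\overline}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Zhang's inequality and successive minima over adelic curves}
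\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Zhang's inequality of successive minima over a proper adelic curve with perfect underlying field, as expected by Chen and Moriwaki. It follows from an inequality for mixed intersection numbers of relatively nef adelic line bundles. We also answer their three other questions on successive minima. The minima satisfy a min-max formula, which becomes combinatorial for toric metrics. They are not computed by base loci of small sections, even over $\QQ$, nor by closed points, even in the strongly Minkowskian case.
\end{abstract}

\maketitle

\section*{Introduction}

In the geometry of numbers, Minkowski's second theorem compares the covolume of a lattice with its successive minima. Its counterpart in Arakelov geometry is due to Zhang \cite[Theorem 5.2]{Zh}. Let $X$ be a projective variety of dimension $d$ over a number field, and $\ov L$ be an ample line bundle on $X$ with a semi-positive adelic metric. For $i\in\{1,\ldots,d+1\}$, put
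\[\zeta_i(\ov L)=\sup_{\operatorname{codim}(Y)\ge i}\ \inf_{x\notin Y}h_{\ov L}(x),\]
where $Y$ runs over closed subsets and $x$ over closed points of $X$. Zhang's theorem states that
\begin{equation}\label{Eq:Zhang}
\zeta_1(\ov L)+\cdots+\zeta_{d+1}(\ov L)\le\frac{(\ov L{}^{d+1})}{(L^d)}\le(d+1)\zeta_1(\ov L).
\end{equation}
The first inequality is obtained by cutting $X$ repeatedly with divisors of small sections.

Heights and intersection numbers make sense over any proper adelic curve $S$, that is, a field $K$ with a measured family of absolute values satisfying the product formula \cite{CM1,CM2}. In this generality small sections need not exist, and neither do closed points of small height. For this reason Chen and Moriwaki \cite{CM3} replace closed points by the set $\Theta_X$ of all integral closed subschemes, and heights by asymptotic maximal slopes. Their successive minima are
\[e_i(\ov L)=\sup_{\operatorname{codim}(Y)\ge i}\ \inf_{Z\in\Theta_X,\ Z\not\subseteq Y}\amax(\ov L|_Z).\]
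They show that $e_1=\amax$ and $e_{d+1}=\amin$. Using a theorem of Balla\"y \cite{Ba}, they also show that $e_i=\zeta_i$ over number fields. They then ask four questions \cite[Introduction and Remark 5.2.33]{CM3}.
\begin{enumerate}[label=(Q\arabic*)]
\item Is $e_i=\zeta_i$ when $\ov L$ is strongly Minkowskian?
\item How are $e_2,\ldots,e_d$ related to the algebra of sections? In particular, are they the levels at which the base loci of the Harder--Narasimhan filtration change dimension?
\item Does the first inequality of \eqref{Eq:Zhang} hold for the $e_i$?
\item For toric metrics, do the $e_i$ and the positivity of $\ov L$ have a combinatorial description?
\end{enumerate}

This article answers the four questions. From now on $K$ is perfect and $X$ is an integral projective $K$-scheme of dimension $d$. The answer to (Q3) is positive (see Corollary \ref{Cor:Zhang}).

\begin{theo}\label{Thm:A}
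For any relatively ample adelic line bundle $\ov L$ on $X$, one has
\[e_1(\ov L)+\cdots+e_{d+1}(\ov L)\le\frac{(\ov L{}^{d+1})_S}{(L^d)}.\]
\end{theo}

In the proof, a linear system of large minimal slope takes the place of a small section. After a blow-up it has a fixed part and a moving part. One can restrict to the fixed part, as Zhang does. The moving part may have no member of small height, so we keep it as a factor of the intersection product until the end of the induction. This leads to a mixed statement (see Theorem \ref{Thm:mixed}).

\begin{theo}\label{Thm:B}
Let $\ov L_0,\ldots,\ov L_d$ be relatively nef adelic line bundles on $X$ and $t_0,\ldots,t_d$ be real numbers. Assume that $\amax(\ov L_i|_Z)\ge t_i$ for every $i$ and every $Z\in\Theta_X$ of codimension at most $i$. Then
\[(\ov L_0\cdots\ov L_d)_S\ge\sum_{i=0}^d t_i\,(L_0\cdots L_{i-1}L_{i+1}\cdots L_d).\]
If the $\ov L_i$ are relatively ample, one may take $t_i=e_{i+1}(\ov L_i)$.
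\end{theo}

For relatively ample bundles, the height inequalities \cite[Theorems 5.1.9 and 5.2.18]{CM3} involve only the minima $e_{d+1}$ and $e_1$. Theorem \ref{Thm:B} refines both of them in this case, and its proof uses the first.

Question (Q2) has a positive and a negative part. Let $b_i(\ov L)$ be the level up to which the base loci of the Harder--Narasimhan filtration have codimension at least $i$ (see Definition \ref{Def:b}). The next statement combines Theorems \ref{Thm:minmax} and \ref{Thm:plane} with Proposition \ref{Pro:b}.

\begin{theo}\label{Thm:C}
For any relatively ample adelic line bundle $\ov L$ on $X$, one has
\[e_i(\ov L)=\inf_{Z\in\Theta_X,\ \dim(Z)\ge d+1-i}\amax(\ov L|_Z)\ \ge\ b_i(\ov L),\]
with equality for $i=1$ and $i=d+1$. There is a relatively ample adelic line bundle on $\PP^2_\QQ$ for which $e_2>b_2$.
\end{theo}

The numbers $b_i$ do control the size of the algebra of sections: they give a sharp lower bound for the arithmetic volume (see Theorem \ref{Thm:volume}).

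The answer to (Q1) is negative (see Theorem \ref{Thm:points}).

\begin{theo}\label{Thm:D}
Over the algebraic closure of the function field of $\PP^2_{\ov\QQ}$, there is a strongly Minkowskian relatively ample adelic line bundle on $\PP^1$ for which $\zeta_1>e_1$.
\end{theo}

Finally, Theorem \ref{Thm:toric} answers (Q4). It extends to adelic curves the formula that Burgos Gil, Philippon and Sombra \cite{BPS} proved for the minima $\zeta_i$ of toric heights.

The scope of these results is limited. They complete the theory of \cite{CM3} and rest on its main theorems. Over a number field, Theorem \ref{Thm:A} is Zhang's theorem, and the case $i=1$ of the comparison between heights and sections is due to Balla\"y \cite{Ba}. Gualdi and Mart\'inez \cite{GM} have studied different minima, defined by heights of subvarieties. Over function fields of higher-dimensional varieties, Gubler \cite{Gu} estimates the essential minimum by passing to a generic curve. That reduction changes the numbers $e_i$ (see Remark \ref{Rem:generic}).

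The article is organized as follows. Section 1 establishes the min-max formula and Section 2 the inequalities for intersection numbers. Section 3 concerns base loci and volumes, Section 4 closed points, and Section 5 toric varieties.

\section*{Notation and preliminaries}

\subsection{} We fix a proper adelic curve $S=(K,(\Omega,\mathcal A,\nu),\phi)$ with $K$ perfect, such that $K$ is countable or $\mathcal A$ is discrete. We put $c=\frac32\nu(\Omega_\infty)$, where $\Omega_\infty$ is the set of Archimedean places. The terminology is that of \cite{CM3}, and its statements are quoted from the first arXiv version.

\subsection{}\label{Sub:slopes} Let $\ov V$ be a non-zero adelic vector bundle on $S$. We write $\mathcal F^t(\ov V)$ for the sum of its non-zero subspaces of minimal slope at least $t$. The height $h(u)$ of a linear map $u$ is the integral over $\Omega$ of the logarithm of its operator norm. We use three facts from \cite[\S4.3 and Corollary 5.6.2]{CM1}; see the appendix of \cite{CM3} for positive characteristic.
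\begin{enumerate}[label=(S\arabic*)]
\item If $u:\ov V\to\ov W$ is non-zero, then $\mumin(\ov V)\le\mumax(\ov W)+h(u)$.
\item One has $\mumin(\ov V{}^{\otimes n})\ge n(\mumin(\ov V)-c\ln\dim V)$ for the $\varepsilon,\pi$-tensor power.
\item Some non-zero subspace of $V$ has minimal slope at least $\mumax(\ov V)-c\ln\dim V$.
\end{enumerate}

\subsection{} Spaces of sections of adelic line bundles carry their supremum norms. When $L$ is ample, $\amin(\ov L)$ and $\amax(\ov L)$ are the limits of the minimal and maximal slopes of $H^0(X,L^{\otimes n})$, divided by $n$. They extend to nef $L$, with values in $\RR\cup\{-\infty\}$.

An adelic line bundle $\ov L$ is \emph{relatively ample} if $L$ is ample and its metrics are semi-positive. It is \emph{relatively nef} if $\ov L{}^{\otimes n}\otimes\ov A$ is relatively ample for some relatively ample $\ov A$ and all large $n$. We call it \emph{semi-positive} if $L$ is semi-ample and its metrics are semi-positive; it is then relatively nef. The following results of \cite{CM3} hold on any integral projective $K$-scheme $Y$ of dimension $m$.
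\begin{enumerate}[label=(P\arabic*)]
\item On relatively nef bundles, $\amax$ is super-additive, $\amin\le\amax$, and $\amin$ does not decrease under pull-back (Proposition 5.2.7, Remark 5.2.22 and Theorem 5.1.26).
\item Let $\ov M_0,\ldots,\ov M_m$ be relatively nef, with $\amin(\ov M_j)\ge t_j\in\RR$. Then (Proposition 5.1.17)
\[(\ov M_0\cdots\ov M_m)_S\ge\sum_{j=0}^m t_j(M_0\cdots M_{j-1}M_{j+1}\cdots M_m).\]
\item An invertible quotient $A$ of $V\otimes\OO_Y$, with the quotient metrics, is semi-positive, and $\amin(\ov A)\ge\mumin(\ov V)-c\ln\dim V$ (Proposition 5.1.24).
\end{enumerate}

\subsection{} The arithmetic intersection product is symmetric, multilinear and invariant under birational pull-back \cite[\S4.4]{CM2}. Let $\ov M_1,\ldots,\ov M_m$ be semi-positive on $Y$, and $\ov M_0$ be a difference of semi-positive bundles. Let $s$ be a non-zero section of $M_0$, with cycle $\sum_ja_jY_j$. By \cite[Proposition 4.4.4]{CM2},
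\begin{equation}\label{Eq:induction}
(\ov M_0\cdots\ov M_m)_S=\sum_ja_j(\ov M_1|_{Y_j}\cdots\ov M_m|_{Y_j})_S-\int_\Omega\int_{Y_\omega^{\mathrm{an}}}\ln|s|_\omega\,\mathrm d\sigma_\omega\,\nu(\mathrm d\omega).
\end{equation}
Here $\sigma_\omega$ is the mixed Monge--Amp\`ere measure of $\ov M_1,\ldots,\ov M_m$. It is non-negative, of total mass $(M_1\cdots M_m)$.

\section{Min-max formula}

In this section, $\ov L$ is a relatively ample adelic line bundle on $X$.

\begin{defi}
Let $Z\in\Theta_X$ and $t\in\RR$. A \emph{$t$-system} of $\ov L$ on $Z$, of degree $p\ge1$, is a non-zero subspace $V$ of $H^0(Z,L|_Z^{\otimes p})$ such that
\[\mumin(\ov V)-c\ln\dim V>pt.\]
\end{defi}

The following lemma isolates the argument of \cite[Proposition 5.2.32]{CM3}.

\begin{lemm}\label{Lem:system}
Let $Z\in\Theta_X$ and $t\in\RR$.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $\amax(\ov L|_Z)>t$, there is a $t$-system on $Z$.
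\item Let $V$ be a $t$-system on $Z$. If $Z'\in\Theta_Z$ is not contained in the base locus of $V$, then $\amax(\ov L|_{Z'})>t$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) This follows from (S3), since $\ln\dim H^0(Z,L|_Z^{\otimes p})=o(p)$.

(2) Let $p$ be the degree of $V$. The map $V^{\otimes n}\to H^0(Z',L|_{Z'}^{\otimes np})$, given by multiplication and restriction, has height at most $0$. It is non-zero because $Z'$ is integral. By (S1) and (S2), its target has maximal slope at least $n(\mumin(\ov V)-c\ln\dim V)$. We divide by $np$ and let $n$ tend to infinity.
\end{proof}

\begin{theo}\label{Thm:minmax}
For $t\in\RR$, let $X_t$ be the union of all $Z\in\Theta_X$ such that $\amax(\ov L|_Z)\le t$. Then $X_t$ is closed, and each of its irreducible components $W$ satisfies $\amax(\ov L|_W)\le t$. Moreover, for $i\in\{1,\ldots,d+1\}$,
\begin{equation}\label{Eq:minmax}
e_i(\ov L)=\inf_{Z\in\Theta_X,\ \dim(Z)\ge d+1-i}\amax(\ov L|_Z).
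\end{equation}
\end{theo}

\begin{proof}
Let $W$ be an irreducible component of the closure of $X_t$. The subschemes $Z\in\Theta_W$ with $\amax(\ov L|_Z)\le t$ have dense union in $W$. By Lemma \ref{Lem:system}(2), they would all lie in the base locus of any $t$-system on $W$. Hence no such system exists, and $\amax(\ov L|_W)\le t$ by Lemma \ref{Lem:system}(1). In particular $W\subseteq X_t$, so $X_t$ is closed.

Denote by $m_i$ the right-hand side of \eqref{Eq:minmax}. A closed subset of codimension at least $i$ contains no $Z$ of dimension at least $d+1-i$. Therefore $e_i(\ov L)\le m_i$. Conversely, if $t<m_i$, the first part shows that $X_t$ has codimension at least $i$. Taking $Y=X_t$ in the definition of $e_i(\ov L)$ gives $e_i(\ov L)\ge t$.
\end{proof}

The family $(X_t)_{t\in\RR}$ plays the role of the height filtration studied in \cite{FLQ}.

\section{Lower bound for mixed intersection numbers}

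\begin{defi}
Let $Y$ be an integral projective $K$-scheme of dimension $m$. A \emph{pair} on $Y$ is a couple $\mathsf M=(\ov M,t)$, where $\ov M$ is a difference of semi-positive adelic line bundles and $t\in\RR$. It is \emph{positive} if $\ov M$ is semi-positive and $\amin(\ov M)\ge t$. For pairs $\mathsf M_j=(\ov M_j,t_j)$, we put
\[[\mathsf M_0\cdots\mathsf M_m]_Y=(\ov M_0\cdots\ov M_m)_S-\sum_{j=0}^mt_j(M_0\cdots M_{j-1}M_{j+1}\cdots M_m).\]
\end{defi}

This bracket is symmetric, multilinear and invariant under birational pull-back. By (P1), a pull-back of a positive pair is positive. By (P2), a bracket of positive pairs is non-negative. We omit pull-backs from the notation inside brackets.

\begin{lemm}\label{Lem:vanishing}
Let $g:Y\to X$ be a morphism and $n\ge\dim g(Y)$ be an integer. Let $\mathsf M_0,\ldots,\mathsf M_m$ be pairs on $Y$ whose adelic line bundles are semi-positive. Assume that $n+2$ of these bundles are pull-backs of relatively ample bundles on $X$. Then $[\mathsf M_0\cdots\mathsf M_m]_Y=0$.
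\end{lemm}

\begin{proof}
Each geometric intersection number in the bracket has at least $n+1$ factors coming from $g(Y)$, so it vanishes. We show by induction on $n$ that $(\ov M_0\cdots\ov M_m)_S=0$.

We may assume that $\ov M_j=g^*(\ov N_j)$ for $0\le j\le n+1$, with $\ov N_j$ relatively ample. After replacing $\ov N_0$ by a tensor power, choose a section $s$ of $N_0$ which does not vanish identically on $g(Y)$, and apply \eqref{Eq:induction} to $g^*(s)$. The measures $\sigma_\omega$ are non-negative of total mass $(M_1\cdots M_m)=0$, hence they are zero. If $n=0$, the divisor of $g^*(s)$ is empty. Otherwise each of its components $Y_j$ satisfies $\dim g(Y_j)\le n-1$, and $n+1$ pulled-back factors remain. The induction hypothesis then applies to $Y_j$.
\end{proof}

\begin{theo}\label{Thm:mixed}
Let $\ov L_0,\ldots,\ov L_d$ be relatively nef adelic line bundles on $X$ and $t_0,\ldots,t_d$ be real numbers. Assume that
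\begin{equation}\label{Eq:hyp}
\amax(\ov L_i|_Z)\ge t_i\quad\text{for all $i$ and all $Z\in\Theta_X$ with $\dim(Z)\ge d-i$.}
\end{equation}
Then
\[(\ov L_0\cdots\ov L_d)_S\ge\sum_{i=0}^dt_i\,(L_0\cdots L_{i-1}L_{i+1}\cdots L_d).\]
\end{theo}

\begin{proof}
\textbf{Step 1:} \emph{the $\ov L_i$ are relatively ample and the inequalities \eqref{Eq:hyp} are strict.}

Put $\mathsf L_i=(\ov L_i,t_i)$. The required inequality is the case $k=r=0$, $Y=X$ of the following statement.

\begin{clai}
Let $0\le k\le d+1$. Let $Y$ be an integral projective $K$-scheme with a morphism $g:Y\to X$. Let $\mathsf A_1,\ldots,\mathsf A_r$ be positive pairs on $Y$, where $r\ge0$ and $\dim(Y)=r+d-k$. Then
\[[\mathsf A_1\cdots\mathsf A_r\,\mathsf L_k\cdots\mathsf L_d]_Y\ge0.\]
\end{clai}

We argue by descending induction on $k$. For $k=d+1$, the claim is (P2). Let $k\le d$ and $Z=g(Y)$. If $\dim(Z)<d-k$, there are at least $\dim(Z)+2$ factors $\mathsf L_i$, and the bracket vanishes by Lemma \ref{Lem:vanishing}.

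Assume now that $\dim(Z)\ge d-k$. Then $\amax(\ov L_k|_Z)>t_k$, so Lemma \ref{Lem:system} provides a $t_k$-system $V$ of $\ov L_k$ on $Z$, of some degree $p$. We decompose it as in the relative Fujita approximation \cite[Theorem 5.2.16]{CM3}. Since $Y$ dominates $Z$, the base ideal of the pull-back of $V$ to $Y$ is non-zero. Let $Y'\to Y$ be its blow-up, $E$ be the exceptional Cartier divisor and $g':Y'\to X$ be the induced morphism.

The line bundle $A=g'^*(L_k^{\otimes p})\otimes\OO(-E)$ is a quotient of $V\otimes\OO_{Y'}$. We equip it with the quotient metrics. By (P3), the pair $\mathsf A=(\ov A,pt_k)$ is positive. Define metrics on $\OO(E)$ by
\[g'^*(\ov L{}_k^{\otimes p})=\ov A\otimes\ov{\OO(E)},\]
and put $\mathsf E=(\ov{\OO(E)},0)$. Since $V$ carries supremum norms, the evaluation map from $V$ to any fibre of $g'^*(L_k^{\otimes p})$ has norm at most $1$. The inclusion $A\to g'^*(L_k^{\otimes p})$ therefore has norm at most $1$ at every point. In other words, the canonical section $s_E$ satisfies $|s_E|_\omega\le1$ for every $\omega$.

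By birational invariance and multilinearity,
\begin{multline*}
p\,[\mathsf A_1\cdots\mathsf A_r\,\mathsf L_k\cdots\mathsf L_d]_Y\\
=[\mathsf A_1\cdots\mathsf A_r\,\mathsf A\,\mathsf L_{k+1}\cdots\mathsf L_d]_{Y'}+[\mathsf E\,\mathsf A_1\cdots\mathsf A_r\,\mathsf L_{k+1}\cdots\mathsf L_d]_{Y'}.
\end{multline*}
The first term on the right is non-negative by the induction hypothesis, applied with $r+1$ positive pairs. For the second, let $\sum_ja_jE_j$ be the cycle of $E$. We apply \eqref{Eq:induction} to $s_E$, together with its geometric counterpart. As $\ln|s_E|_\omega\le0$, we obtain
\[[\mathsf E\,\mathsf A_1\cdots\mathsf A_r\,\mathsf L_{k+1}\cdots\mathsf L_d]_{Y'}\ge\sum_ja_j\,[\mathsf A_1\cdots\mathsf A_r\,\mathsf L_{k+1}\cdots\mathsf L_d]_{E_j}.\]
Each $E_j$ has dimension $r+d-(k+1)$, so these brackets are non-negative by the induction hypothesis. This proves the claim.

\smallskip
\textbf{Step 2:} \emph{the general case.}

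Choose relatively ample bundles $\ov H_i$ such that $\ov L{}_i^{\otimes n}\otimes\ov H_i$ is relatively ample for all large $n$. Let $a$ be a real number smaller than every $\amin(\ov H_i)$. If $\dim(Z)\ge d-i$, then (P1) gives
\[\amax\big((\ov L{}_i^{\otimes n}\otimes\ov H_i)|_Z\big)\ge nt_i+\amax(\ov H_i|_Z)>nt_i+a.\]
Hence Step 1 applies to the bundles $\ov L{}_i^{\otimes n}\otimes\ov H_i$ and the numbers $nt_i+a$. We divide the resulting inequality by $n^{d+1}$ and let $n$ tend to infinity.
\end{proof}

By \eqref{Eq:minmax}, condition \eqref{Eq:hyp} holds with $t_i=e_{i+1}(\ov L_i)$ when $\ov L_i$ is relatively ample. This completes the proof of Theorem \ref{Thm:B}.

\begin{coro}\label{Cor:Zhang}
Let $\ov L$ be a relatively ample adelic line bundle on $X$. Then
\[\sum_{i=1}^{d+1}e_i(\ov L)\le\frac{(\ov L{}^{d+1})_S}{(L^d)}\le(d+1)e_1(\ov L).\]
More generally, every $Y\in\Theta_X$ of dimension $m$ satisfies
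\[\sum_{i=d+1-m}^{d+1}e_i(\ov L)\le\frac{(\ov L|_Y^{m+1})_S}{(L|_Y^m)}.\]
\end{coro}

\begin{proof}
The first inequality is Theorem \ref{Thm:B} with all $\ov L_i$ equal to $\ov L$. The second is \cite[Proposition 5.2.21]{CM3}. For the last one, apply the first to $Y$ and note that $e_j(\ov L|_Y)\ge e_{j+d-m}(\ov L)$ by \eqref{Eq:minmax}.
\end{proof}

\section{Base loci of the Harder--Narasimhan filtration}

Let $\ov L$ be a relatively ample adelic line bundle on $X$. We write $\mathcal F^a_n$ for $\mathcal F^a(H^0(X,L^{\otimes n}))$.

\subsection{Comparison with the successive minima}

\begin{defi}\label{Def:b}
Let $r_n(t)$ be the dimension of the base locus of $\mathcal F_n^{nt}$, with $\dim\varnothing=-1$, and let $r(t)=\liminf_nr_n(t)$. For $i\in\{1,\ldots,d+1\}$, we put
\[b_i(\ov L)=\sup\{t\in\RR: r(t)\le d-i\}.\]
\end{defi}

These are the thresholds of \cite[Remark 5.2.33]{CM3}, indexed here by codimension so as to match the $e_i$. The inequality below is indicated there.

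\begin{prop}\label{Pro:b}
One has $b_i(\ov L)\le e_i(\ov L)$, with equality for $i=1$ and $i=d+1$.
\end{prop}

\begin{proof}
Suppose that $r(t)\le d-i$. Let $t'<t$ and let $Z\in\Theta_X$ have dimension at least $d+1-i$. For infinitely many $n$, some subspace of $H^0(X,L^{\otimes n})$ of minimal slope at least $nt$ does not vanish on $Z$. For large $n$ it is a $t'$-system, so $\amax(\ov L|_Z)>t'$ by Lemma \ref{Lem:system}. The inequality now follows from \eqref{Eq:minmax}.

If $t<e_1(\ov L)=\amax(\ov L)$, then $\mathcal F_n^{nt}\ne0$ for large $n$ by (S3). If $t<e_{d+1}(\ov L)=\amin(\ov L)$, then $\mathcal F_n^{nt}=H^0(X,L^{\otimes n})$ for large $n$. This gives the two equalities.
\end{proof}

We now show that equality can fail for an intermediate index. Let $S$ be the usual adelic curve of $\QQ$. Let $X=\PP^2_\QQ$, with coordinates $z=(x:y:w)$, and $L=\OO(2)$. At each place, $\|z\|$ denotes the maximum of the absolute values of the coordinates. Put
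\[q_2=xy,\qquad q_3=(x+w)(y+w).\]
We define the metric at a place $v$ by $|s|_v(z)=|s(z)|_v/N_v(z)$, where
\[N_p(z)=\max\{|q_p(z)|_p,\ |w|_p^2,\ p^{-40}\|z\|_p^2\}\quad\text{for }p\in\{2,3\},\]
and $N_v(z)=\|z\|_v^2$ at all other places. The resulting adelic line bundle $\ov L$ is relatively ample.

\begin{theo}\label{Thm:plane}
For this adelic line bundle, $e_2(\ov L)\ge0$ and $b_2(\ov L)\le-1$.
\end{theo}

\begin{proof}
Let $D$ be the line $w=0$. The section $w^2$ has norm at most $1$ at every place, and it is non-zero on every $Z\not\subseteq D$. The restrictions of $q_2$ and $q_3$ to $D$ coincide. They give a non-zero section of $L|_D$ of norm at most $1$ at every place. Hence $\amax(\ov L|_Z)\ge0$ whenever $\dim(Z)\ge1$, and $e_2(\ov L)\ge0$ by \eqref{Eq:minmax}.

It remains to show that, for all $n\ge1$, every $s\in\mathcal F_n^{-n}$ vanishes on $D$. We work in the chart $y=1$, centred at $P=(0:1:0)$, and put $u_2=x$, $u_3=x+w$. Fix $p\in\{2,3\}$ and expand sections of $L^{\otimes n}$ as
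\[s=\sum_{i,j}c_{ij}(s)\,u_p^iw^j.\]
We estimate the height of the linear form $c_{ij}$ by Cauchy's inequalities.
\begin{itemize}
\item At the place $p$, one has $N_p=p^{-40}$ on the polydisc $|u_p|\le p^{-40}$, $|w|\le p^{-20}$. Thus $c_{ij}$ has norm at most $p^{-40(n-i-j/2)}$.
\item At any other finite place $v$, one has $N_v\le1$ on the unit polydisc. Thus $c_{ij}$ has norm at most $1$.
\item At the infinite place, one has $N_\infty\le4$ on the unit polydisc. Thus $c_{ij}$ has norm at most $4^n$.
\end{itemize}
If $i+j/2<9n/10$, it follows that
\[h(c_{ij})<n\ln4-4n\ln2<-n.\]
By (S1), $c_{ij}$ then vanishes on every subspace of minimal slope at least $-n$, hence on $\mathcal F_n^{-n}$.

Let $s\in\mathcal F_n^{-n}$ be non-zero, let $m$ be its multiplicity at $P$, and let $s_m(x,w)$ be its homogeneous part of degree $m$. Every monomial $u_p^iw^{m-i}$ occurring in $s_m$ satisfies $i\ge9n/5-m$. So each of the coprime linear forms $u_2$ and $u_3$ divides $s_m$ to order at least $9n/5-m$. This gives $m\ge2(9n/5-m)$, that is, $m\ge6n/5$.

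Exchanging $x$ and $y$ gives the same bound at $(1:0:0)$. Both points lie on $D$, while $L^{\otimes n}|_D$ has degree $2n<12n/5$. Therefore $s|_D=0$.
\end{proof}

\subsection{Lower bound for the arithmetic volume}

Let $\Delta$ be the simplex $\{x\in\RR_{\ge0}^{d+1}:x_1+\cdots+x_{d+1}=1\}$, with its uniform probability measure $\mathrm dx$. The next proof uses the classical device of bounding weights through a Noether normalization.

\begin{theo}\label{Thm:volume}
For any relatively ample adelic line bundle $\ov L$ on $X$, one has
\[\avol(\ov L)\ge(d+1)(L^d)\int_\Delta\max\Big\{0,\sum_{i=1}^{d+1}x_ib_i(\ov L)\Big\}\,\mathrm dx.\]
\end{theo}

\begin{proof}
Put $f(n)=c\ln\dim H^0(X,L^{\otimes n})$ whenever this space is non-zero. By \cite[Proposition 3.1.2]{CM3},
\begin{equation}\label{Eq:mult}
\mathcal F^{a_1}_{n_1}\cdots\mathcal F^{a_\ell}_{n_\ell}\subseteq\mathcal F_{n_1+\cdots+n_\ell}^{(a_1-f(n_1))+\cdots+(a_\ell-f(n_\ell))}.
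\end{equation}
Fix real numbers $t_i<b_i(\ov L)$. Since $f(n)=o(n)$, there are integers $p_i\ge1$ such that the base locus of $V_i=\mathcal F_{p_i}^{p_it_i+f(p_i)}$ has dimension at most $d-i$.

We choose successively homogeneous elements $s_i$ of positive degree in the algebra generated by $V_i$. The components of $\{s_1=\cdots=s_{i-1}=0\}$ have dimension $d-i+1$, so none lies in the base locus of $V_i$. By homogeneous prime avoidance, we can choose $s_i$ vanishing identically on none of them. After taking powers, $s_1,\ldots,s_{d+1}$ are sections of a single bundle $L^{\otimes p}$, without common zero.

The algebra $\bigoplus_nH^0(X,L^{\otimes np})$ is then a finite module of rank $\delta=p^d(L^d)$ over the polynomial ring $K[s_1,\ldots,s_{d+1}]$. Choose homogeneous elements $u_1,\ldots,u_\delta$ of positive degrees $pk_1,\ldots,pk_\delta$ which are independent over this ring. The sections $u_js^\alpha$ of $L^{\otimes np}$, with $|\alpha|=n-k_j$, are linearly independent over $K$. By \eqref{Eq:mult}, the section $u_js^\alpha$ lies in $\mathcal F_{np}^a$ for $a=p\sum_i\alpha_it_i-C$, with $C$ independent of $n$ and $\alpha$.

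The positive degree of $H^0(X,L^{\otimes np})$ is at least $\int_0^\infty\dim\mathcal F_{np}^a\,\mathrm da$ \cite[\S0.6]{CM3}. It is therefore at least
\[\sum_{j=1}^\delta\sum_{|\alpha|=n-k_j}\max\Big\{0,p\sum_i\alpha_it_i-C\Big\}
=\frac{\delta p\,n^{d+1}}{d!}\int_\Delta\max\Big\{0,\sum_ix_it_i\Big\}\mathrm dx+o(n^{d+1}).\]
We divide by $(np)^{d+1}/(d+1)!$ and let $n$ tend to infinity, then let each $t_i$ tend to $b_i(\ov L)$.
\end{proof}

\section{Heights of closed points}

Let $\lambda^{\mathrm{asy}}_{\max}(\ov L)$ be the limit of $\frac1n\sup_s\adeg(s)$, where $s$ runs over the non-zero sections of $L^{\otimes n}$. Following \cite{CM3}, a relatively ample $\ov L$ is \emph{strongly Minkowskian} if every $Y\in\Theta_X$, of dimension $m$, satisfies
\begin{equation}\label{Eq:Mink}
\lambda^{\mathrm{asy}}_{\max}(\ov L|_Y)\ge\frac{(\ov L|_Y^{m+1})_S}{(m+1)(L|_Y^m)}.
\end{equation}

Let $B=\PP^2_{\ov\QQ}$. Its function field is a proper adelic curve whose places are the prime divisors, weighted by their degrees. Let $S$ be the extension of this adelic curve to the algebraic closure $K$ \cite[\S3.4]{CM1}. A vector bundle on $B$ defines an adelic vector bundle on $S$ of the same degree.

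\begin{theo}\label{Thm:points}
There is a strongly Minkowskian relatively ample adelic line bundle $\ov L$ on $\PP^1_K$ such that $e_1(\ov L)\le\frac32$, while all closed points but one have height at least $2$.
\end{theo}

\begin{proof}
\textbf{Step 1:} \emph{construction.} The bundle $\mathcal E_0=T_B(-1)$ is globally generated, of rank $2$ and degree $1$. Choose global sections $\ell,\ell'$ which are generically independent, and a line $\Lambda\subset B$. Let
\[\mathcal E_1=\OO_B\,\ell\oplus\OO_B(-8\Lambda)\,\ell'\subseteq\mathcal E_0.\]
These bundles define two adelic structures $\ov E_0,\ov E_1$ on the same $K$-vector space $E$. Let $X=\PP(E)\cong\PP^1_K$, and let $\ov L_j$ be $\OO_E(1)$ with the quotient metrics of $\ov E_j$. The metrics of $\ov L_1$ are at least those of $\ov L_0$, and $\ell$ has norm at most $1$ for both. We put
\[\ov L=\ov L{}_0^{\otimes2}\otimes\ov L_1.\]

\textbf{Step 2:} \emph{$\ov L$ is strongly Minkowskian.} The supremum norms on $H^0(X,L_j^{\otimes n})$ are those defined by $S^n(\mathcal E_j)$ \cite[\S4.2]{CM3}, a bundle of degree $\frac{n(n+1)}2\deg(\mathcal E_j)$. The Hilbert--Samuel theorem \cite[Theorem 4.5.1]{CM3} gives $(\ov L{}_0^2)_S=1$ and $(\ov L{}_1^2)_S=-8$. By \eqref{Eq:induction} and the comparison of the metrics, $(\ov L_0\ov L_1)_S\le(\ov L{}_0^2)_S$. Hence
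\[(\ov L{}^2)_S\le4+4-8=0.\]
The section $\ell^3$ shows that $\lambda^{\mathrm{asy}}_{\max}(\ov L)\ge0$, so \eqref{Eq:Mink} holds for $Y=X$. Closed points are rational because $K$ is algebraically closed, and for them \eqref{Eq:Mink} is an equality.

\smallskip
\textbf{Step 3:} \emph{heights of points.} The threefold $\PP(\mathcal E_0)$ is the incidence variety in $B\times\check\PP^2$. Its Picard group is generated by the pull-backs $H$ and $H'$ of lines in the two factors, with $H'=c_1(\OO_{\mathcal E_0}(1))$. One has $H^3=H'^3=0$ and $H^2H'=HH'^2=1$.

A point $x\in X(K)$ determines a prime divisor $\Gamma$ of this threefold dominating $B$. Write its class as $aH+bH'$. Then $a=\Gamma\cdot H'^2\ge0$, and $b=\Gamma\cdot H^2$ is the degree of $\Gamma$ over $B$. Therefore
\begin{equation}\label{Eq:height}
h_{\ov L_0}(x)=\frac{\Gamma\cdot H\cdot H'}{b}=\frac{a+b}{b}\ge1.
\end{equation}
If $\ell(x)\ne0$, then $h_{\ov L_1}(x)\ge0$, and hence $h_{\ov L}(x)\ge2$.

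\smallskip
\textbf{Step 4:} \emph{the first minimum.} By \eqref{Eq:height}, every quotient of rank one of $\ov E_0$ has degree at least $1$. Thus $\mumin(\ov E_0)=\frac12$. Since $c=0$, (P3) gives $e_2(\ov L_0)=\amin(\ov L_0)\ge\frac12$. Corollary \ref{Cor:Zhang} then gives $e_1(\ov L_0)\le1-\frac12=\frac12$. Finally, the metrics of $\ov L$ are at least those of $\ov L{}_0^{\otimes3}$, so $e_1(\ov L)\le\frac32$.
\end{proof}

\begin{rema}\label{Rem:generic}
The proof shows that $e_1(\ov L_0)=e_2(\ov L_0)=\frac12$. The restriction of $\mathcal E_0$ to any line is $\OO\oplus\OO(1)$. Over the function field of the generic line the two minima are therefore $1$ and $0$. So the $e_i$ are not preserved by passing to a generic curve.
\end{rema}

\section{Case of a toric variety}

Let $(X,L)$ be the polarized toric variety, with split torus, of a lattice polytope $P$ of dimension $d$. The space $H^0(X,L^{\otimes n})$ has a basis of monomials $\chi^m$ indexed by the lattice points of $nP$. For a face $F$ of $P$, let $X_F$ be the corresponding orbit closure. It has dimension $\dim(F)$, and $\chi^m$ is non-zero on $X_F$ exactly when $m\in nF$.

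Let $\ov L$ be a relatively ample structure on $L$ whose metrics are \emph{toric}. This means that, on the torus, the functions $|\chi^m|_\omega$ depend only on the absolute values of the coordinates. On the rational points of $P$ we define
\[\theta(m/n)=\frac1n\adeg(\chi^m)=-\frac1n\int_\Omega\ln\|\chi^m\|_\omega\,\nu(\mathrm d\omega).\]
This is well defined because supremum norms commute with powers. We write $\sup_F\theta$ for the supremum over the rational points of $F$.

\begin{theo}\label{Thm:toric}
For $i\in\{1,\ldots,d+1\}$, one has
\[e_i(\ov L)=b_i(\ov L)=\min_{\dim(F)=d+1-i}\ \sup_F\theta.\]
\end{theo}

\begin{proof}
Let $\tau$ be the right-hand side and $t<\tau$. For all sufficiently divisible $n$, each face $F$ of dimension $d+1-i$ admits a lattice point $m_F\in nF$ with $\theta(m_F/n)\ge t$. The monomials $\chi^{m_F}$ belong to $\mathcal F_n^{nt}$. Their common zero set is a closed union of orbits which contains none of these $X_F$. It therefore has dimension at most $d-i$. By Proposition \ref{Pro:b}, we obtain $\tau\le b_i(\ov L)\le e_i(\ov L)$.

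By \eqref{Eq:minmax}, it remains to show that $\amax(\ov L|_{X_F})\le\sup_F\theta$ for every face $F$. For $s=\sum_mc_m(s)\chi^m$, Cauchy's inequality on each fibre of the map of absolute values gives
\[|c_m(s)|_\omega\,\|\chi^m\|_\omega\le\|s\|_\omega.\]
Hence the linear form $c_m$ has height at most $n\theta(m/n)$.

Let $\ov Q_n$ be the image of $H^0(X,L^{\otimes n})$ in $H^0(X_F,L|_{X_F}^{\otimes n})$, with the quotient norms. The forms $c_m$ with $m\in nF$ factor through $Q_n$ with the same heights, and they form a basis of its dual. By (S1), every non-zero subspace of $\ov Q_n$ has minimal slope at most $n\sup_F\theta$. By (S3),
\[\mumax(\ov Q_n)\le n\sup_F\theta+O(\ln n).\]
Since the metrics are semi-positive, $\frac1n\mumax(\ov Q_n)$ converges to $\amax(\ov L|_{X_F})$ \cite[Claim 5.2.24]{CM3}. This concludes the proof.
\end{proof}

\begin{rema}
By the numerical criteria of \cite[\S5.3]{CM3}, $\ov L$ is ample (resp.\ nef) if and only if $\theta$ is positive (resp.\ non-negative) at all vertices of $P$. It is big (resp.\ pseudo-effective) if and only if $\sup_P\theta$ is positive (resp.\ non-negative).
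\end{rema}

\begin{rema}
Let $t_1\ge\cdots\ge t_{d+1}$ be real numbers. Equip $\OO(1)$ on $\PP^d_\QQ$ with the metric $|s(z)|/\max_i(\mathrm e^{t_i}|z_i|)$ at infinity and the standard metrics elsewhere. Then $\theta(x)=\sum_ix_it_i$ on $\Delta$, so $e_i=b_i=t_i$. The monomial basis shows that the self-intersection number is $\sum_it_i$ and that the volume is $(d+1)\int_\Delta\max\{0,\theta\}\,\mathrm dx$. Thus Theorems \ref{Thm:A} and \ref{Thm:volume} are sharp for every choice of the minima.
\end{rema}

\end{document}
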